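\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\NC}{\operatorname{NC}_2}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The first $\ell^2$-Betti number of $\hat U_n^+$]
{A short computation of the first $\ell^2$-Betti number of the free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

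\begin{document}

\begin{abstract}
We prove directly from the definition that the dual of the free unitary quantum group $U_n^+$ has first $\ell^2$-Betti number one for every $n\geq 2$, by computing the moments of a single unitary matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Among discrete quantum groups of Kac type, the duals $\hat U_n^+$ of Wang's free unitary quantum groups \cite{Wang} occupy the place that free groups have among discrete groups. Once Kyed \cite{Kyed08} had defined $\ell^2$-Betti numbers in this setting, they were therefore natural examples to examine. Through an analysis of quantum Cayley trees, Vergnioux \cite{Ver} showed that $\beta_1^{(2)}$ is zero for the duals $\hat O_n^+$ of the free orthogonal quantum groups and non-zero for $\hat U_n^+$, and he predicted the value in the latter case. His prediction was confirmed by Kyed and Raum \cite{KR}. The purpose of this note is to give an elementary proof of their theorem.

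\begin{theoremletter}\label{thm-A}
Let $n\geq 2$. Then $\beta_1^{(2)}(\hat U_n^+)=1$.
\end{theoremletter}

Kyed and Raum deduce this from Vergnioux's vanishing theorem, by moving cocycles between four quantum groups. Bichon, Kyed and Raum \cite{BKR} deduce it from the same theorem by means of graded twists, a free product formula and a scaling formula. Kyed, Raum, Vaes and Valvekens \cite{KRVV} first prove that the $\ell^2$-Betti numbers of a discrete quantum group of Kac type agree with those that Popa, Shlyakhtenko and Vaes \cite{PSV} attach to its representation category, and then compute the latter in two ways. One rests on the vanishing theorem of \cite{PSV} for the Temperley--Lieb--Jones category, and the other on a theory of derivations on tensor categories. Both \cite{BKR} and \cite{KRVV} also determine the higher $\ell^2$-Betti numbers, which are not treated here.

Our proof takes place in matrices over $L^\infty(U_n^+)$. Let $u$ be the fundamental corepresentation and put $W=u\otimes\bar u$. The augmentation ideal of $\Pol(U_n^+)$ is presented by the matrix $1-W$, so that $\beta_1^{(2)}+1$ is the dimension of the eigenspace of $W$ at $1$. The trace of $W^k$ counts the non-crossing pairings of $2k$ points which are invariant under rotation by two steps, and for $k\geq2$ there are two of these. Hence $\beta_1^{(2)}+1=2$.

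The closest earlier argument is the computation with derivations at the end of \cite{KRVV}. The idea of describing cocycles as the fixed vectors of a unitary, and of reading off their dimension from its moments, comes from there, where the unitary is a rotation in the tube algebra. What we add is that the ordinary matrix $u\otimes\bar u$ does the same job for the quantum group itself. This removes the tube algebra, the cohomology of tensor categories and the comparison theorem from the proof. Nor do we need affiliated operators or any auxiliary quantum group, and Vergnioux's vanishing theorem comes out of the same calculation (Remark \ref{rem-orthogonal}). Beyond the basic properties of the Haar state and of L\"uck's dimension, the only input is Banica's basis for the fixed vectors of $W^{\otimes k}$.

Section \ref{sec-prelim} sets up notation and Section \ref{sec-proof} proves Theorem \ref{thm-A}. To keep the note self-contained, an appendix gives a direct proof of Banica's result.

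\section{Preliminaries}\label{sec-prelim}

\subsection{The free unitary quantum groups}
Fix $n\geq2$. The algebra $A:=\Pol(U_n^+)$ has generators $u_{ij},u_{ij}^*$, for $1\leq i,j\leq n$, and defining relations
\begin{equation}\label{relations}
uu^*=1,\qquad u^*u=1,\qquad \bar u u^t=1,\qquad u^t\bar u=1,
\end{equation}
where $u=(u_{ij})$, $\bar u=(u_{ij}^*)$ and $u^*=\bar u^t$ \cite{Wang}. It is a Hopf $*$-algebra whose counit satisfies $\eps(u_{ij})=\delta_{ij}$, and we write $I:=\ker\eps$. The Haar state $h$ extends to a faithful normal trace on the von Neumann algebra $M:=L^\infty(U_n^+)$ generated by $A$ in the GNS representation. We equip $\MM_d(M)$ with the non-normalised trace $\tau(T):=\sum_a h(T_{aa})$.

The tensor product of two matrices $v,v'$ over $A$ has entries $(v\otimes v')_{(i,j),(k,l)}=v_{ik}v'_{jl}$. In particular,
\[
W:=u\otimes\bar u=(u\otimes 1)(1\otimes\bar u)\in\MM_{n^2}(A)
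\]
is a unitary corepresentation. Note the difference between its matrix powers $W^k$ and its tensor powers $W^{\otimes k}$; both will be used.

\subsection{Fixed vectors and non-crossing pairings}
For a unitary corepresentation $v\in\MM_d(A)$, let $\Fix(v)$ be the space of $\xi\in\CC^d$ such that $v\xi=\xi$ in $A^d$. Applying $h$ to each entry of $v$ gives a scalar matrix $h(v)$, which is the orthogonal projection onto $\Fix(v)$ \cite{Wor}.

Let $\NC(2k)$ be the set of non-crossing pairings of $\{1,\dots,2k\}$. Its cardinality is the Catalan number $\frac1{k+1}\binom{2k}{k}$, and each of its elements contains a pair of neighbours $\{i,i+1\}$. For $\pi\in\NC(2k)$ put
\[
\xi_\pi:=\sum e_{i_1}\otimes\dots\otimes e_{i_{2k}}\in(\CC^n)^{\otimes 2k},
\]
the sum being taken over the indices with $i_a=i_b$ for all $\{a,b\}\in\pi$.

\begin{prop}[Banica \cite{Ban}; see also {\cite[Theorem 9.1]{BC}}]\label{prop-basis}
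The vectors $\xi_\pi$, $\pi\in\NC(2k)$, form a basis of $\Fix(W^{\otimes k})$.
\end{prop}

\subsection{$\ell^2$-Betti numbers}
The number to be computed is
\[
\beta_1^{(2)}(\hat U_n^+):=\dim_M\Tor_1^A(M,\CC),
\]
where $A$ acts on $\CC$ through $\eps$ and $\dim_M$ is L\"uck's dimension \cite{Kyed08}. We use two properties of $\dim_M$, both found in \cite[Section 6.1]{Luck}: it is additive on short exact sequences, and $\dim_M(M^dp)=\tau(p)$ for every projection $p\in\MM_d(M)$. Here $M^d$ is the left module of row vectors. They yield the following standard form of the mean ergodic theorem.

\begin{lem}\label{lem-mean}
If $T\in\MM_d(M)$ is normal and $\|T\|\leq1$, then
\[
\dim_M\bigl(M^d/M^d(1-T)\bigr)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\tau(T^k).
\]
\end{lem}

\begin{proof}
Let $p$ be the spectral projection of $T$ for the point $1$. The range projection of $1-T$ is $1-p$, so right multiplication by $1-T$ on $M^d$ has kernel $M^dp$. By additivity, its cokernel also has dimension $\tau(p)$. On the closed unit disc, the functions $\frac1N\sum_{k=1}^Nz^k$ converge boundedly and pointwise to the indicator function of $\{1\}$. Integrating against the spectral measure of $T$ with respect to $\tau$ shows that the right hand side equals $\tau(p)$ as well.
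\end{proof}

\section{Computation of the first $\ell^2$-Betti number}\label{sec-proof}

We present the module $I$ by the matrix $1-W$ in Section \ref{sec-presentation} and find the moments of $W$ in Section \ref{sec-moments}. Lemma \ref{lem-mean} then gives the dimension of $M\otimes_AI$, from which Theorem \ref{thm-A} is deduced in Section \ref{sec-conclusion}.

\subsection{A presentation of the augmentation ideal}\label{sec-presentation}
The first step is the usual description of cocycles in terms of generators and relations; compare \cite[Lemma 3.1]{DFKS}.

\begin{lem}\label{lem-presentation}
As a left $A$-module, $I$ is isomorphic to $A^{n^2}/A^{n^2}(1-W)$.
\end{lem}

\begin{proof}
Let $X$ be a left $A$-module. Via $c(a)=f(a-\eps(a)1)$, module maps $f\colon I\to X$ correspond to cocycles, that is, to linear maps $c\colon A\to X$ with $c(ab)=ac(b)+c(a)\eps(b)$.

On the free algebra over the symbols $u_{ij},u_{ij}^*$, there is a unique cocycle with arbitrarily prescribed values $c(u_{ij})=x_{ij}$ and $c(u_{ij}^*)=y_{ij}$ in $X$. For a defining relator $r$ of $A$ we have $c(arb)=ac(r)\eps(b)$, so $c$ descends to $A$ exactly when it kills the relators. For the four relations \eqref{relations} this means, respectively,
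\[
uy^t+x=0,\qquad u^*x+y^t=0,\qquad \bar ux^t+y=0,\qquad u^ty+x^t=0.
\]
The second equation is $u^*$ times the first, and the fourth is $u^t$ times the third. The third determines $y$, and the first then becomes $x=u(\bar ux^t)^t$, or
\[
x_{ij}=\sum_{k,l}u_{ik}u_{jl}^*\,x_{kl}.
\]
Regarding $x$ as a column of length $n^2$, we have obtained isomorphisms
\[
\Hom_A(I,X)\cong\{x\in X^{n^2}\mid Wx=x\}\cong\Hom_A\bigl(A^{n^2}/A^{n^2}(1-W),X\bigr).
\]
They are natural in $X$, so the Yoneda lemma completes the proof.
\end{proof}

\subsection{The moments of $W$}\label{sec-moments}
The number $\tau(W^k)$ is the $k$-th Frobenius--Schur indicator of $W$, and \eqref{indicator} below is the familiar expression for such an indicator as the trace of a cyclic shift; see \cite{KSZ} for the case of semisimple Hopf algebras.

\begin{lem}\label{lem-moments}
We have $\tau(W^k)=2$ for every $k\geq2$.
\end{lem}

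\begin{proof}
Let $P:=h(W^{\otimes k})$ be the projection onto $\Fix(W^{\otimes k})$, and let $R$ be the cyclic shift on $(\CC^{n^2})^{\otimes k}$, given by $R(e_{a_1}\otimes\dots\otimes e_{a_k})=e_{a_2}\otimes\dots\otimes e_{a_k}\otimes e_{a_1}$. Then
\begin{equation}\label{indicator}
\tau(W^k)=\sum_{a_1,\dots,a_k}h(W_{a_1a_2}W_{a_2a_3}\cdots W_{a_ka_1})
=\sum_{a_1,\dots,a_k}P_{(a_1,\dots,a_k),(a_2,\dots,a_k,a_1)}=\Tr(PR).
\end{equation}
The shift $R$ permutes the basis $(\xi_\pi)$ of the range of $P$, by rotating each pairing two steps modulo $2k$. Hence $\Tr(PR)=\Tr(RP)$ is the number of $\pi\in\NC(2k)$ which are invariant under this rotation. Such a $\pi$ contains some pair $\{i,i+1\}$, hence all the pairs $\{i+2m,i+2m+1\}$, and these exhaust the $2k$ points. The invariant pairings are therefore
\[
\bigl\{\{1,2\},\{3,4\},\dots,\{2k-1,2k\}\bigr\}\quad\text{and}\quad
\bigl\{\{2,3\},\{4,5\},\dots,\{2k,1\}\bigr\},
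\]
and they are distinct for $k\geq2$.
\end{proof}

\subsection{The dimension count}\label{sec-conclusion}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Tensoring $0\to I\to A\to\CC\to0$ with $M$ gives the exact sequence
\[
0\longrightarrow\Tor_1^A(M,\CC)\longrightarrow M\otimes_AI\longrightarrow M\longrightarrow M/MI\longrightarrow0,
\]
and hence
\[
\beta_1^{(2)}(\hat U_n^+)=\dim_M(M\otimes_AI)-1+\dim_M(M/MI).
\]
By Lemma \ref{lem-presentation} we have $M\otimes_AI\cong M^{n^2}/M^{n^2}(1-W)$, and this module has dimension $2$ by Lemmas \ref{lem-mean} and \ref{lem-moments}.

It remains to see that $M/MI$ has dimension $0$. This is a special case of the main result of \cite{Kyed11}, but it also follows from Lemma \ref{lem-mean}. Put $\chi:=\sum_iu_{ii}$ and $T:=n^{-2}\chi\chi^*$. Then $0\leq T\leq1$ and $\eps(T)=1$, so $M/MI$ is a quotient of $M/M(1-T)$. Since $(\chi\chi^*)^k$ is the sum of the diagonal entries of $W^{\otimes k}$, Proposition \ref{prop-basis} and the inequality $n\geq 2$ give
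\[
h(T^k)=\frac{\dim\Fix(W^{\otimes k})}{n^{2k}}=\frac{1}{(k+1)\,n^{2k}}\binom{2k}{k}\leq\frac1{k+1}.
\]
Thus $M/M(1-T)$ has dimension $0$ by Lemma \ref{lem-mean}, and $\beta_1^{(2)}(\hat U_n^+)=2-1+0=1$.
\end{proof}

\begin{rem}\label{rem-orthogonal}
The same argument recovers Vergnioux's theorem that $\beta_1^{(2)}(\hat O_n^+)=0$. Let $v=\bar v$ be the fundamental corepresentation of $O_n^+$. The equations in the proof of Lemma \ref{lem-presentation} now reduce to $vx^t+x=0$. So the augmentation ideal is presented by $1-S$, where $S$ is the unitary with entries $S_{(i,j),(k,l)}=-\delta_{jk}v_{il}$, and $S^2=v\otimes v$. By \cite[Theorems 3.1 and 4.1]{BC}, Proposition \ref{prop-basis} holds with $v\otimes v$ in place of $W$, and the Haar state vanishes on monomials of odd degree. Hence $\tau(S^m)$ is $2$ for even $m\geq4$ and $0$ for odd $m$. The limit in Lemma \ref{lem-mean} is therefore $1$, and the dimension count gives $1-1+0=0$.
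\end{rem}

\appendix
\section{Fixed vectors}

Proposition \ref{prop-basis} is usually derived from Tannaka--Krein duality. The proof below unwinds that argument in the case at hand, and no novelty is claimed for it.

\begin{proof}[Proof of Proposition \ref{prop-basis}]
\emph{The $\xi_\pi$ span the fixed space.} For a word $w=w_1\cdots w_m$ in the letters $u$ and $\bar u$, put $u^w:=w_1\otimes\dots\otimes w_m$. Let $Q_w$ be the orthogonal projection of $(\CC^n)^{\otimes m}$ onto the span $N_w$ of those $\xi_\pi$ for which every pair of $\pi$ joins two different letters. For the empty word, $u^w=Q_w=1$. When $w=(u\bar u)^k$, every non-crossing pairing qualifies, because its pairs join points of opposite parity. It therefore suffices to show that $\Fix(u^w)=N_w$ for all $w$.

Suppose that $w'$ arises from $w$ by inserting $u\bar u$ or $\bar uu$, and let $C$ be the linear map inserting $\sum_ie_i\otimes e_i$ at that place. The entries of all the $u^w$ form the monomial basis of the free algebra on the $u_{ij},u_{ij}^*$. The entries of all the matrices
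\begin{equation}\label{ideal}
u^{w'}C-Cu^w\qquad\text{and}\qquad C^*u^{w'}-u^wC^*
\end{equation}
are the relators \eqref{relations} multiplied on either side by monomials, so they span the ideal defining $A$. In particular, $C$ maps $\Fix(u^w)$ into $\Fix(u^{w'})$. Removing one pair of neighbours at a time, we obtain $N_w\subset\Fix(u^w)$ by induction.

For the converse, note that $CN_w\subset N_{w'}$. Also $C^*N_{w'}\subset N_w$, since $C^*$ either deletes a pair, at the cost of a factor $n$, or joins two pairs into one. Consequently $Q_{w'}C=CQ_w$ and $C^*Q_{w'}=Q_wC^*$. The linear functional $\varphi$ on the free algebra defined entrywise by $\varphi(u^w)=Q_w$ thus kills \eqref{ideal} and descends to $A$. Applying $\varphi$ to an equality $u^w\xi=\xi$ gives $Q_w\xi=\xi$, that is, $\xi\in N_w$.

\emph{The $\xi_\pi$ are linearly independent.} Let $B$ be the standard bilinear form on $\CC^n$ and on its tensor powers. As $n\geq2$, we may put $f_\pm:=(e_1\pm\sqrt{-1}\,e_2)/\sqrt2$, so that $B(f_+,f_+)=B(f_-,f_-)=0$ and $B(f_+,f_-)=1$. A pairing $\pi\in\NC(2k)$ is determined by the set $L(\pi)$ of the left endpoints of its pairs. Let $s(\pi)$ be the sum of the elements of $L(\pi)$, and let $f_\pi$ be the elementary tensor with $f_+$ at the places in $L(\pi)$ and $f_-$ elsewhere.

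Then $B(f_\pi,\xi_\sigma)$ equals $1$ if each pair of $\sigma$ contains exactly one point of $L(\pi)$, and $0$ otherwise. In the first case $s(\sigma)\leq s(\pi)$, with equality only if $L(\sigma)=L(\pi)$, that is, only if $\sigma=\pi$. When the pairings are ordered by $s$, the matrix $(B(f_\pi,\xi_\sigma))$ is therefore triangular with ones on the diagonal, and so the $\xi_\sigma$ are linearly independent.
\end{proof}

\end{document}
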